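\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\def\d{{\rm d}}
\def\t{{\mathfrak t}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\vf{{\mathcal X}}
\def\orb{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Horseshoes on Every Regular Coadjoint Orbit of $T_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_4$ denote the group of unipotent upper-triangular real $4\times 4$
matrices. A theorem of Butler and Gelfreich states that the Euler flows of
certain diagonal metrics on $T_4$ have a horseshoe on all but countably many
regular coadjoint orbits. This note gives a short proof, which applies to every
diagonal metric and every regular orbit. At high energy all of these flows
approach a single system without parameters, the motion in the potential
$x^2y^2$, and a horseshoe for that system is constructed directly.
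\end{abstract}

\keywords{Geodesic flows, entropy, nilmanifolds, horseshoes, Yang-Mills
hamiltonian}

\maketitle

\section{Introduction}

A left-invariant metric on a nilpotent Lie group $G$ descends to the quotient
$\Sigma=D\backslash G$ by any discrete subgroup. The geodesic flow of $\Sigma$
projects onto the {\em Euler flow} on the dual of the Lie algebra, and this flow
preserves each coadjoint orbit. One way to find entropy in the geodesic flow is
therefore to answer

\medskip
\noindent
{\bf Question A}: {\it On which coadjoint orbits does the Euler flow have a
horseshoe?}
\medskip

A {\em horseshoe} of a surface map is an invariant Cantor set that is uniformly
hyperbolic, locally maximal and transitive. Such a set contains transverse
homoclinic points. A hamiltonian vector field has a horseshoe when a Poincar\'e
map in one of its energy levels does.

Let $T_n$ be the group of unipotent upper-triangular real $n\times n$ matrices.
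Butler showed that the entropy vanishes when $G$ is $2$-step~\cite{B1}, and that
it can be positive for $G=T_4\times T_3$~\cite{B2}. Montgomery, Shapiro and
Stolin~\cite{MSS} reduced the Carnot geodesic flow of $T_4$ to the Yang-Mills
hamiltonian, whose meromorphic non-integrability is due to Ziglin~\cite{Zig}.
Butler and Gelfreich~\cite{BG} found horseshoes for $T_4$ by splitting a Duffing
separatrix. They show that the Melnikov integral is a non-zero holomorphic
function of a parameter, and they treat the Carnot metric numerically.
Butler~\cite{B3} later gave a proof for the Carnot metric by means of scattering
theory.

To state our result, let $X_{ij}$, $i<j$, be the elementary matrices that span
$\t_n={\rm Lie}(T_n)$, and write $p_{ij}=\langle p,X_{ij}\rangle$ for
$p\in\t_n^*$. A hamiltonian of the form $h=\sum a_{ij}p_{ij}^2$ is called {\em
diagonal}. The standard riemannian metric corresponds to $h=\sum p_{ij}^2$, and
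the Carnot metric of $T_4$ to $h=p_{12}^2+p_{23}^2+p_{34}^2$. For $k=(k_1,k_2)$
with $k_1\neq0$, the set
$$
\orb_k=\{p\in\t_4^*\ :\ p_{14}=k_1,\ \ p_{14}p_{23}-p_{13}p_{24}=k_2\}
$$
is a coadjoint orbit. It is called {\em regular} if $k_2\neq0$ as well.

\begin{theorem}\label{thm:main}
Let $h:\t_4^*\to\R$ be a diagonal hamiltonian with $a_{12},a_{23},a_{34}>0$, and
let $k_1\neq0$. Then the Euler vector field of $h$ has a horseshoe in
$\orb_k\cap h^{-1}(c)$ for every sufficiently large $c$. Moreover, every
real-analytic first integral on $\orb_k$ is functionally dependent on $h$. In
particular, the Euler vector fields of the standard riemannian and Carnot
metrics are analytically non-integrable.
\end{theorem}

This contains Theorem 1.1 of~\cite{BG}. The conditions $a_{13}\neq0$ and
$a_{13}a_{34}=a_{12}a_{24}$ imposed there are not needed, and there are no
exceptional orbits. Positivity of the coefficients is assumed in~\cite[\S
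2.3]{BG}, although the statement of that theorem does not mention it; section
\ref{sec:signs} shows that the statement fails if arbitrary signs are allowed.
As in~\cite{BG}, there is a consequence for nilmanifolds.

\begin{theorem}\label{thm:cor}
Let $n\geq4$ and let $D<T_n$ be discrete. Every diagonal left-invariant
riemannian metric induces a geodesic flow of positive topological entropy on the
unit sphere bundle of $\Sigma=D\backslash T_n$.
\end{theorem}

The proof of Theorem \ref{thm:main} is short because the parameters are removed
at the outset. At high energy the $a_{ij}$ and $k$ enter only as a small
perturbation of
$$
\ddot x=-xy^2,\qquad \ddot y=-x^2y .
$$
We follow the trajectories of this system that stay near the $x$-axis. A passage
through the origin multiplies the amplitude of their transverse oscillation by
more than $2$ at one phase, and by less than $\frac12$ at another (Lemma
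\ref{lem:near}). An excursion along the axis and back nearly preserves the
amplitude, but shifts the phase by an amount that depends strongly on it (Lemma
\ref{lem:far}). The intermediate value theorem then produces a full shift on two
symbols (Lemma \ref{lem:shift}), and Katok's general theorem on surface
diffeomorphisms supplies a hyperbolic set nearby. No separatrix, normally
hyperbolic manifold, Melnikov integral, analytic continuation or numerical
computation is involved.

Several of the ideas have a history. The adiabatic picture of motion along the
axes of the potential $x^2y^2$ is familiar in physics~\cite{CS,Med}. A strong
twist composed with a linear map that is not a rotation is the source of chaos
near a saddle-centre loop~\cite{Ler,MHO,GR}, which is the setting of~\cite{BG}.
Here the twist comes instead from long excursions, as it does in the Sitnikov
problem~\cite{Mos}. The argument with paths in Lemma \ref{lem:shift} is that of
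Kennedy and Yorke~\cite{KY} and of Papini and Zanolin~\cite{PZ}.

\section{The reduction on Lie($T_4$)${}^*$}

In this section we write the Euler equations on $\orb_k$ as a mechanical system
in the plane, in the manner of~\cite{MSS,BG}, and then rescale them.

\subsection{Poisson geometry of $\t_4^*$}

The Poisson bracket satisfies $\{p_{ij},p_{jl}\}=-p_{il}$ for $i<j<l$. Up to
skew-symmetry, these are the only non-zero brackets of coordinates. The Euler
equations $\dot p_{ij}=\{p_{ij},h\}$ on $\orb_k$ are thus
\begin{align*}
\dot p_{24}&=2a_{12}k_1p_{12}, &
\dot p_{12}&=-2a_{23}p_{23}p_{13}-2a_{24}k_1p_{24},\\
\dot p_{13}&=-2a_{34}k_1p_{34}, &
\dot p_{34}&=2a_{23}p_{23}p_{24}+2a_{13}k_1p_{13},
\end{align*}
where $k_1p_{23}=k_2+p_{13}p_{24}$. When $a_{12}a_{34}\neq0$, the functions
$p_{24},p_{13},\dot p_{24},\dot p_{13}$ are global coordinates on
$\orb_k\cong\R^4$, and
\begin{equation}\label{eq:euler}
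\begin{aligned}
\ddot p_{24}&=-4a_{12}\left[a_{23}(k_2+p_{13}p_{24})\,p_{13}
   +a_{24}k_1^2\,p_{24}\right],\\
\ddot p_{13}&=-4a_{34}\left[a_{23}(k_2+p_{13}p_{24})\,p_{24}
   +a_{13}k_1^2\,p_{13}\right].
\end{aligned}
\end{equation}

\subsection{The rescaled hamiltonians}

Assume that $a_{12},a_{23},a_{34}>0$, and put
$$
\alpha=4a_{12}a_{24}k_1^2,\qquad \beta=4a_{13}a_{34}k_1^2,\qquad
\gamma=4a_{23}\sqrt{a_{12}a_{34}}\;k_2 .
$$
Let $\vf_\epsilon$ be the vector field of the system
\begin{equation}\label{eq:vf}
\ddot x=-xy^2-\epsilon(\alpha x+\gamma y),\qquad
\ddot y=-x^2y-\epsilon(\gamma x+\beta y),
\end{equation}
restricted to the level $H_\epsilon=1$ of its first integral
$$
H_\epsilon=\dot x^2+\dot y^2+x^2y^2+\epsilon(\alpha x^2+2\gamma xy+\beta y^2).
$$

\begin{lemma}\label{lem:scale}
For large $c$, the Euler vector field on $\orb_k\cap h^{-1}(c)$ is conjugate to
a positive constant multiple of $\vf_\epsilon$, where $\epsilon\to0$ as
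$c\to\infty$.
\end{lemma}

\begin{proof}
The substitution $x=2\sqrt{a_{23}a_{34}}\,p_{24}$,
$y=2\sqrt{a_{12}a_{23}}\,p_{13}$ turns (\ref{eq:euler}) into (\ref{eq:vf}) with
$\epsilon=1$, and gives $H_1=16a_{12}a_{23}a_{34}k_1^2\,h+{\rm const}$. If
$(x,y)(t)$ is a solution with $H_1=\epsilon^{-2}$, then
$\sqrt\epsilon\,(x,y)(\sqrt\epsilon\,t)$ solves (\ref{eq:vf}) and has
$H_\epsilon=1$.
\end{proof}

\noindent{\bf Remark.} The Duffing normal form in the arXiv version of~\cite{BG}
presupposes that the origin is a saddle-centre, that is, $\gamma^2>\alpha\beta$.
For the standard riemannian metric this means $|k_2|>k_1^2$. When $|k_2|<k_1^2$
the only equilibrium is a minimum of $h$, and that separatrix is absent. Lemma
\ref{lem:scale} treats both kinds of orbit alike.

\section{Analysis of $\vf_0$ and its perturbations}

In the next two subsections $\epsilon=0$, so that
\begin{equation}\label{eq:ym}
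\ddot x=-xy^2,\qquad \ddot y=-x^2y,\qquad \dot x^2+\dot y^2+x^2y^2=1 .
\end{equation}
The speed is at most $1$, so solutions exist for all time. For $x\neq0$, the
amplitude and phase of the oscillation in $y$ are recorded by
$$
\zeta=\frac{\dot y+i|x|y}{\sqrt{|x|}}\in\C .
$$
Let $L$ be a large constant. On each of the cross-sections
$$
\Pi^{+}=\{x=L,\ \dot x>0\},\qquad \Pi^{-}=\{x=L,\ \dot x<0\}
$$
we use $\zeta$ as the coordinate. It ranges over the disc $L|\zeta|^2<1$.

\subsection{The passage near the origin}

The solution $x=-t$, $y=0$ leaves the point $0\in\Pi^-$ at $t=-L$ and crosses
$x=-L$ at $t=L$. Given a point of $\Pi^-$ near $0$, follow its trajectory until
$x=-L$, and then apply the symmetry $\sigma(x,y,\dot x,\dot y)=-(x,y,\dot x,\dot
y)$. This defines a local diffeomorphism $N$ from $\Pi^-$ to $\Pi^+$ with
$N(0)=0$. Let $M$ be its derivative at $0$, a real-linear map of $\C$.

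\begin{lemma}\label{lem:near}
For all large $L$ there are orthonormal vectors $e_+,e_-\in\C$ such that
$|Me_+|>2$ and $|Me_-|<\frac12$.
\end{lemma}

\begin{proof}
Along $x=-t$, $y=0$, the linearized equation for $y$ is
\begin{equation}\label{eq:lin}
\ddot\eta+t^2\eta=0 .
\end{equation}
The variation of the transit time does not contribute to $M$, because $y\equiv0$
on this solution. Hence $M\zeta_\eta(-L)=-\zeta_\eta(L)$, where
$\zeta_\eta(t)=(\dot\eta+i|t|\eta)/\sqrt{|t|}$. Wronskians are constant, so
$\det M=1$. By the singular value decomposition, it suffices to show that
$\|M\|>2$.

Equation (\ref{eq:lin}) has an even solution $\eta_-$ and an odd solution
$\eta_+$, given for $t>0$ by $\eta_\pm=\sqrt t\,J_{\pm1/4}(t^2/2)$. The Bessel
functions satisfy \cite[\S10.17]{NIST}
$$
J_\nu'(w)+iJ_\nu(w)=i\sqrt{2/(\pi w)}\;e^{i(w-\nu\pi/2-\pi/4)}+O(w^{-3/2})
\qquad(w\to+\infty).
$$
Therefore
$$
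\zeta_{\eta_\pm}(L)=\frac{2i}{\sqrt\pi}\,e^{i(L^2/2-\pi/4)}\,e^{\mp i\pi/8}
+O(L^{-2}).
$$
Take $\eta=\eta_-+\eta_+$, for which $\eta(-t)=\eta_-(t)-\eta_+(t)$. As
$L\to\infty$,
\[
\frac{|\zeta_\eta(L)|}{|\zeta_\eta(-L)|}\longrightarrow
\frac{|e^{i\pi/8}+e^{-i\pi/8}|}{|e^{i\pi/8}-e^{-i\pi/8}|}
=\cot\frac\pi8=1+\sqrt2>2 . \qedhere
\]
\end{proof}

\subsection{The excursion far from the origin}

In the following lemma and its proof, the constants implied by $O(\cdot)$ are
absolute.

\begin{lemma}\label{lem:far}
Let $L$ be large. The trajectory of each $\zeta\in\Pi^+$ with $0<|\zeta|<L^{-2}$
returns to $x=L$, and it first does so at a point $F(\zeta)\in\Pi^-$. The map
$F$ is a smooth embedding, and $F(\zeta)/\zeta$ has a continuous argument
$\Theta(\zeta)$. They satisfy
$$
|F(\zeta)|=|\zeta|\left(1+O(L^{-2})\right),\qquad
\Theta(\zeta)=|\zeta|^{-4}\left(\tfrac83+O(L^{-2})\right).
$$
\end{lemma}

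\begin{proof}
Follow the trajectory for as long as $x\geq L$. Since $y$ is a non-zero solution
of the linear equation $\ddot y=-x^2y$, the amplitude never vanishes, and we may
write $\zeta(t)=\sqrt{I}\,e^{i\theta}$ with $\theta$ continuous. Let $I_0=I(0)$.
Put $s=y\dot y$ and $g=\dot x/x^2$. Then
$$
\dot x^2+xI=1,\qquad |s|\leq I/2,\qquad |g|\leq L^{-2}.
$$
As in the method of averaging, we make small corrections to $I$ and $\dot x$:
$$
K=I+gs=I\left(1+O(L^{-2})\right),\qquad u=\dot x-\frac{s}{2x}=\dot x+O(L^{-2}).
$$
From (\ref{eq:ym}) one finds $\dot s=\dot y^2-x^2y^2$ and $\dot I=-g\dot s$, and
then
\begin{equation}\label{eq:three}
\dot K=s\dot g,\qquad \dot u=-\tfrac12(I-gs),\qquad \dot\theta=xK/I .
\end{equation}
We use these three identities in turn.

The function $g$ is decreasing, because $\dot g=-y^2/x-2\dot x^2/x^3$. Its total
variation is therefore at most $2L^{-2}$, however long the excursion lasts.
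Since $|s|\leq K$, the first identity gives $|\log K(t)-\log K(0)|\leq2L^{-2}$.
Hence
\begin{equation}\label{eq:adiab}
I=I_0\left(1+O(L^{-2})\right).
\end{equation}

The second identity now reads $\dot u=-\frac12I_0(1+O(L^{-2}))$. As $u$ is
bounded, $x$ must return to $L$ at some first time $\tau>0$. At $t=0$ and at
$t=\tau$ we have $\dot x^2=1-LI=1+O(L^{-3})$. So the return is transverse, and
$$
u(0)=1+O(L^{-2}),\qquad u(\tau)=-1+O(L^{-2}).
$$
Thus $\tau$ and $\Theta=\theta(\tau)-\theta(0)$ depend smoothly on $\zeta$, and
the first-hit map $F$ is a smooth embedding. The estimate for $|F|$ is
(\ref{eq:adiab}).

Finally, $x=(1-\dot x^2)/I$, so the third identity reads
$\dot\theta=I_0^{-1}(1-u^2+O(L^{-2}))$. Taking $u$ as the variable of
integration,
\[
\Theta=\frac{2}{I_0^2}\int_{u(\tau)}^{u(0)}\left(1-u^2+O(L^{-2})\right)\d u
=\frac1{I_0^2}\left(\frac83+O(L^{-2})\right). \qedhere
\]
\end{proof}

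\subsection{The shift on two symbols}

Fix $L$ so large that Lemmas \ref{lem:near} and \ref{lem:far} hold, with
\begin{equation}\label{eq:fix}
0.9<|F(\zeta)/\zeta|<1.1,\qquad 2<|\zeta|^4\,\Theta(\zeta)<3 .
\end{equation}
For $\rho>0$, define two opposite quarter-annuli in $\Pi^-$ and an annulus in
$\Pi^+$:
\begin{gather*}
R_0=\{\zeta=ae_++be_-\ :\ a,b\geq0,\ \ 3\rho\leq|\zeta|\leq6\rho\},\qquad
R_1=-R_0,\\
A=\{4\rho\leq|\zeta|\leq5\rho\}.
\end{gather*}
The {\em sides} of $R_j$ are its two radial edges. Choose a smoothly embedded
closed disc $\Delta\subset\{0<|\zeta|<7\rho\}$ whose interior contains $R_0\cup
R_1$, for instance a thickened three-quarter annulus. If $\rho$ is small enough,
then:
\begin{enumerate}
\item[(a)] $|N|>5\rho$ on one side of each $R_j$, and $|N|<4\rho$ on the other;
\item[(b)] each $N(R_j)$ lies in an open half-plane bounded by a line through
$0$;
\item[(c)] $3\rho<|F|<6\rho$ on $A$;
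\item[(d)] $\Theta(\zeta)-\Theta(\zeta')>4\pi$ whenever $|\zeta|=4\rho$ and
$|\zeta'|=5\rho$;
\item[(e)] $P=F\circ N$ is a smooth embedding of $\Delta$ in $\Pi^-$.
\end{enumerate}
Indeed, $N(\zeta)=M\zeta+O(\rho^2)$ on $\Delta$. This gives (a) by Lemma
\ref{lem:near}, and it gives (b) because $M$ maps a quadrant to a sector of
angle less than $\pi$. Properties (c) and (d) follow from (\ref{eq:fix}), since
$2\cdot4^{-4}>3\cdot5^{-4}$. Property (e) holds because $N$ embeds $\Delta$ in
the domain of $F$.

Fix such a $\rho$. Properties (a)--(e) are open conditions on compact families
of trajectory segments that end transversely on $x=\pm L$. The function $\zeta$
remains a coordinate on the sections of $\{H_\epsilon=1\}$, and $\sigma$ remains
a symmetry of (\ref{eq:vf}). Hence, for all small $\epsilon$, the maps
$N,F,\Theta,P$ of $\vf_\epsilon$ are defined in the same way and satisfy
(a)--(e). From now on these letters refer to any such $\epsilon$.

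An embedding of a closed disc in the sphere $\C\cup\{\infty\}$ extends to a
diffeomorphism of the sphere \cite[Ch.~8, \S3]{Hir}. We extend $P|\Delta$ in
this way and keep the name $P$.

\begin{lemma}\label{lem:shift}
The restriction of $P$ to $\Lambda=\bigcap_{n\in\Z}P^{-n}(R_0\cup R_1)$ has the
full shift on two symbols as a factor. In particular,
$h_{top}(P|\Lambda)\geq\log2$.
\end{lemma}

\begin{proof}
Call a path in $R_j$ that joins its two sides a {\em crossing} of $R_j$. We
claim that the image under $P$ of any crossing contains a crossing of $R_0$ and
a crossing of $R_1$.

By (a), the image of the crossing under $N$ has a subpath in $A$ that joins the
two boundary circles. By (b), the argument changes by less than $\pi$ along this
subpath. By (c) and (d), its image under $F$ stays in $3\rho<|\zeta|<6\rho$
while its argument changes by more than $3\pi$. That image therefore crosses
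both quarter-annuli, as claimed.

By induction, for every finite word $j_0,\dots,j_m$ in $\{0,1\}$ there is a
point $\zeta$ with $P^n(\zeta)\in R_{j_n}$ for $0\leq n\leq m$. By compactness,
every bi-infinite word is the itinerary of a point of $\Lambda$. The itinerary
depends continuously on the point, because $R_0$ and $R_1$ are disjoint and
compact.
\end{proof}

\subsection{The horseshoe}

We appeal to the following theorem of Katok~\cite{Kat}.

\begin{theorem}\label{thm:katok}
Let $P$ be a $C^2$ diffeomorphism of a closed surface, and let $\Lambda$ be a
compact invariant set with $h_{top}(P|\Lambda)>0$. Then every neighbourhood of
$\Lambda$ contains a horseshoe of $P$.
\end{theorem}

\noindent{\bf Remark.} In \cite[Theorem 3.3]{ACW} this is stated for an ergodic
hyperbolic measure, with the horseshoe arbitrarily close to its support. The
variational principle provides an ergodic measure of positive entropy on
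$\Lambda$, and on a surface such a measure is hyperbolic by Ruelle's inequality.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:shift} and Theorem \ref{thm:katok}, $P$ has a horseshoe in the
interior of $\Delta$, where $P=F\circ N$. It is the union of one or two
horseshoes of $P^2$. Since $\sigma$ is an involution that commutes with the
flow, $P^2$ coincides near this set with the Poincar\'e map of $\vf_\epsilon$ on
$\Pi^-$. So $\vf_\epsilon$ has a horseshoe for all small $\epsilon$, and Lemma
\ref{lem:scale} gives the first assertion.

The second follows by a standard argument~\cite{Mos}. A real-analytic first
integral $f$ takes a single value on the horseshoe and on its unstable curves.
Let $q$ be a point of the horseshoe. Every line in $\Pi^-$ through $q$ that is
transverse to the unstable direction meets these curves in a set accumulating at
$q$. So $f$ is constant near $q$ in $\Pi^-$, and hence on an open subset of the
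energy level. Along each ray in the $(x,y)$-plane, the potential $V$ of $H_1$
has the form $ar^4+br^2$ with $a\geq0$. For $E>0$ it follows that $\{V\leq E\}$
is star-shaped and that $E$ is a regular value, so $H_1^{-1}(E)$ is a connected
analytic manifold. Thus $f$ is constant on every sufficiently high level of $h$.
Then $\d f\wedge\d h$ vanishes on an open subset of $\orb_k$, and so everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
The $X_{ij}$ with $j>4$ span an ideal of $\t_n$ with quotient $\t_4$. Its
annihilator is an invariant copy of $\t_4^*$, on which the Euler flow is that of
a positive diagonal hamiltonian. This flow has a horseshoe. Multiplying $p$ by a
constant only rescales time, so we may place the horseshoe in the unit sphere
$S\subset\t_n^*$. The geodesic flow on $\Sigma\times S$ projects onto the Euler
flow on $S$, and separated sets for the latter lift to separated subsets of one
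compact fibre $\{{\rm pt}\}\times S$. Hence the entropy is positive. (If
$\Sigma$ is not compact, we use Bowen's definition with the product metric.)
\end{proof}

\section{The case of mixed signs}\label{sec:signs}

Replacing $h$ by $-h$ reverses time, so Theorem \ref{thm:main} also holds when
$a_{12},a_{23},a_{34}$ are all negative. Some condition on the signs is
necessary, however. Take $a_{12}=a_{34}=1$ and $a_{13}=a_{23}=a_{24}=-1$, so
that $a_{12}a_{13}a_{23}a_{34}\neq0$ and $a_{13}a_{34}=a_{12}a_{24}$. With
$v=p_{24}$ and $w=p_{13}$, equation (\ref{eq:euler}) gives
$$
\frac12\,\frac{\d^2}{\d t^2}(v^2+w^2)
=\dot v^2+\dot w^2+8v^2w^2+8k_2vw+4k_1^2(v^2+w^2).
$$
If $|k_2|<k_1^2$, the right-hand side is positive except at the equilibrium
$v=w=\dot v=\dot w=0$. At a maximum of $v^2+w^2$ on a compact invariant set, the
left-hand side is at most $0$. So the equilibrium is the only non-empty compact
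invariant set, and none of these uncountably many orbits $\orb_k$ carries a
horseshoe.

\end{document}
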